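\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\wt}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf Bistable pulsating waves in every direction: homogenization at vanishing speed and analytic profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
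\maketitle

\begin{abstract}
We consider bistable reaction-diffusion equations in $\R^N$ with periodic, possibly nonsymmetric diffusion and arbitrary periodic advection. Ding and Xu constructed pulsating waves for small periods $L$ in directions where the homogenized wave has nonzero speed. We remove this restriction. For all small $L$ there is a wave in every direction, and its speed and profile are within $O(L)$ of the homogenized ones, uniformly in the direction. For reactions analytic in $u$, a KAM argument shows that the profile is analytic in the moving coordinate and converges in $H^1$, even if the wave is standing, outside a set of directions of exponentially small measure. Outside this set there is no pinning. An example shows that exceptional directions do occur. We also expand the speed to all orders in $L$ for reactions smooth in $u$.
\end{abstract}

\section{Introduction and main results}

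In a periodic environment, the invasion of one stable state by another is described by a pulsating wave. Such a wave may move or stand still, and a drift can produce both behaviors in one equation, depending on the direction. We study the passage between them, for small $L>0$, in the equation
\begin{equation}\label{eq}
u_t=\cA_Lu+f(x/L,u),\qquad \cA_Lu:=\nabla\cdot(A(x/L)\nabla u)+B(x/L)\cdot\nabla u,\qquad x\in\R^N.
\end{equation}
Our standing assumptions are those of Ding and Xu \cite{dx}. Write $\T^N=\R^N/\Z^N$. The matrix field $A\in C^2(\T^N)$ is uniformly elliptic, not necessarily symmetric, and $B\in C^1(\T^N;\R^N)$. The reaction $f\in C^3(\T^N\times[0,1])$ satisfies $f(y,0)=f(y,1)=0$ and $\partial_uf(y,0),\partial_uf(y,1)<0$. We extend it to $u\in\R$, with bounded derivatives, so that for some $\gamma_0>0$ and $\delta_0\in(0,1/2)$,
\begin{equation}\label{stable}
\partial_uf(y,u)\le-\gamma_0\quad\hbox{whenever }u\le\delta_0\hbox{ or }u\ge1-\delta_0.
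\end{equation}
Let $\Omega=\R\times\T^N$. Given $e\in\mathbb S^{N-1}$ and $c\in\R$, the \emph{slices} of a function $\phi$ on $\Omega$ are
$$\phi^s(t,x)=\phi(x\cdot e-ct+s,x/L),\qquad s\in\R.$$

\begin{definition}
A \textbf{pulsating wave} in the direction $e$ is a pair $(\phi,c)$ with $\phi:\Omega\to(0,1)$, such that the slice with $s=0$ is a classical entire solution of \eqref{eq} and
\begin{equation}\label{limits}
\phi(-\infty,y)=1,\qquad\phi(+\infty,y)=0\qquad\hbox{uniformly in }y.
\end{equation}
It is \textbf{moving} if $c\ne0$ and \textbf{standing} if $c=0$. It is \textbf{ordered} if $\phi(\xi,y)$ is a Borel function, nonincreasing in $\xi$, and all its slices solve \eqref{eq}.
\end{definition}

With $\tilde\nabla=e\partial_\xi+L^{-1}\nabla_y$, the profile equation is
\begin{equation}\label{profile}
\cF_c(\phi):=\cM\phi+c\,\partial_\xi\phi+f(y,\phi)=0,\qquad \cM:=\tilde\nabla\cdot(A(y)\tilde\nabla\,)+B(y)\cdot\tilde\nabla .
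\end{equation}
A moving wave solves it classically, and an ordered wave solves it in the sense of distributions. We shall use the following result \cite[Theorem 1.2]{dx}. \emph{Suppose that a pulsating wave is a classical solution of \eqref{profile}. Then every pulsating wave in the same direction has the same speed, and, if it is moving or has a continuous profile, the solution it generates is a slice of the first wave.} In particular, the speed in a given direction is always unique.

Pulsating waves were constructed by Xin \cite{xin} for nearly constant coefficients. For small periods and nonzero homogenized speed, they were obtained from the implicit function theorem by Heinze \cite{he}, by Ding, Hamel and Zhao \cite{dhz}, and, for the general equation \eqref{eq}, in \cite{dx}. Less is known when the homogenized speed vanishes. In dimension one, this case is treated in \cite{dhz} without advection, and by Ding, Liang and Xu \cite{dlx} with advection, through a reduction to a flow on the circle. In higher dimensions, Ducrot \cite{du} and Giletti and Rossi \cite{gr} obtained possibly standing waves without advection, under assumptions on the intermediate periodic steady states; \cite{du} includes the small-period limit of a two-dimensional cubic equation. The standing profiles of \cite{gr} are ordered, but no regularity in $\xi$ is asserted. In fact, Morfe \cite{mo} and Feldman and Morfe \cite{fmo} found variational media in which continuous standing profiles do not exist.

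\subsection{Existence and homogenization in every direction}

Let $\chi_e$ be the zero-mean solution of $\nabla\cdot(A(e+\nabla\chi_e))=0$ in $\T^N$, and define
$$A^{\rm hom}e=\int_{\T^N}A(e+\nabla\chi_e),\qquad B^{\rm hom}\cdot e=\int_{\T^N}B\cdot(e+\nabla\chi_e),\qquad \bar f(u)=\int_{\T^N}f(y,u)\,dy.$$
The vector $B^{\rm hom}$ is the drift denoted by $\langle B\rangle_A$ in \cite{dx}. Put $a_e=A^{\rm hom}e\cdot e$. As in \cite{dx}, we assume:
\begin{itemize}
\item[\bf(H1)] For each $e$, the homogenized equation has a traveling wave $(\phi_{0,e},c_{0,e})$, that is,
$$a_e\phi_{0,e}''+(B^{\rm hom}\cdot e+c_{0,e})\phi_{0,e}'+\bar f(\phi_{0,e})=0,\qquad \phi_{0,e}(-\infty)=1,\quad\phi_{0,e}(+\infty)=0.$$
\end{itemize}
We normalize it by $\phi_{0,e}(0)=1/2$. Some hypothesis of this kind is needed even for constant coefficients \cite{fm}.

\begin{theorem}\label{th1}
Let {\rm(H1)} hold. There are $L_*,C,\mu>0$ such that, for all $0<L<L_*$ and all $e\in\mathbb S^{N-1}$, equation \eqref{eq} has an ordered pulsating wave $(\phi_{L,e},c_{L,e})$ with
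\begin{equation}\label{rate}
|c_{L,e}-c_{0,e}|+\sup_\Omega\ \me^{\mu|\xi|}\,|\phi_{L,e}(\xi,y)-\phi_{0,e}(\xi)|\le CL.
\end{equation}
If $c_{L,e}\neq0$, then also $\|\phi_{L,e}-\phi_{0,e}\|_{H^1(\Omega)}\le CL/|c_{L,e}|$.
\end{theorem}

When $c_{0,e}\ne0$, this recovers \cite[Theorems 1.1 and 1.3]{dx}, under the same assumptions on the coefficients. The new point is that nothing is required of $c_{0,e}$, and that the constants do not degenerate near its zeros. Balanced reactions are therefore allowed, and so are drifts strong enough to reverse the wave in some directions. No assumption is made on the intermediate zeros of $\bar f$ beyond (H1).

\subsection{Regularity and uniqueness of standing and slow waves}

The $H^1$ bound in Theorem \ref{th1} deteriorates as the speed tends to zero. One would like to know whether the full conclusion of \cite{dx}, a classical profile converging in $H^1$, survives at zero speed. The answer depends on the arithmetic of $e$. Fix $\tau>1$ and put
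$$D(e)=\inf_{k\in\Z^N\setminus\{0\}}|k|^\tau\operatorname{dist}(k,\R e).$$
\begin{itemize}
\item[\bf(HA)] There is a complex neighborhood $\mathcal U$ of $[0,1]$ such that $f$ extends to a $C^1$ function on $\T^N\times\mathcal U$, holomorphic in $u$.
\end{itemize}
This holds, for instance, for $f=u(1-u)(u-\theta(y))$. No further regularity in $y$ is required.

\begin{theorem}\label{th2}
Let {\rm(H1)} and {\rm(HA)} hold. There are $L^*,\sigma,\rho_0,C>0$ with the following property. If $0<L<L^*$ and $e\in\mathbb S^{N-1}$ satisfy
\begin{equation}\label{nonres}
|c_{L,e}|+D(e)\ge\me^{-\sigma/L},
\end{equation}
then the profile in Theorem {\rm\ref{th1}} can be chosen to be a classical solution of \eqref{profile}, holomorphic in $|{\rm Im}\,\xi|<\rho_0$, with
$$\partial_\xi\phi_{L,e}<0\ \hbox{ in }\Omega,\qquad \|\phi_{L,e}-\phi_{0,e}\|_{H^1(\Omega)}\le CL.$$
\end{theorem}

\begin{corollary}\label{cor}
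Let {\rm(H1)} and {\rm(HA)} hold, $N\ge2$ and $0<L<L^*$. The directions violating \eqref{nonres} form a set of measure at most $C\me^{-(N-1)\sigma/L}$. In every other direction:
\begin{itemize}
\item[\rm(i)] every pulsating wave with a continuous profile generates a slice of $\phi_{L,e}$;
\item[\rm(ii)] there is no pinning: if $c_{L,e}=0$, and $\tilde f$ is a reaction satisfying the standing assumptions with $\tilde f-f$ of one strict sign on $\T^N\times(0,1)$, then the equation with reaction $\tilde f$ has no standing wave in the direction $e$.
\end{itemize}
\end{corollary}

Almost every $e$ has $D(e)>0$ when $N\ge2$, and for such $e$ Theorem \ref{th2} applies to all small $L$, whatever the value of $c_{0,e}$. If $B=0$, $A$ is symmetric and $\int_0^1\bar f=0$, testing \eqref{profile} with $\partial_\xi\phi$ gives $c_{L,e}=0$. We thus obtain classical pulsating standing waves of the kind discussed in \cite{mo}. The next result shows that a condition such as \eqref{nonres} cannot be omitted.

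\begin{theorem}\label{th3}
Let $N\ge1$, $e=(1,0,\dots,0)$, $A=I$, $B=0$, $f_0(u)=u(1-u)(u-\frac12)$ and
$$f(y,u)=(1+a\cos2\pi y_1)f_0(u)+\lambda u(1-u).$$
There is $a_0>0$ such that, for every $L>0$ and all but finitely many $a\in[-a_0,a_0]$, the following hold.
\begin{itemize}
\item[\rm(i)] Equation \eqref{eq} has a standing wave in the direction $e$ for all $\lambda$ in a neighborhood of $0$.
\item[\rm(ii)] For $\lambda=0$, no distributional solution $\phi:\Omega\to[0,1]$ of $\cF_0(\phi)=0$ satisfying \eqref{limits} is continuous or belongs to $\phi_{0,e}+H^1(\Omega)$.
\end{itemize}
\end{theorem}

Hence, for all but countably many $a\in[-a_0,a_0]$, the $H^1$ conclusion fails along the whole sequence $L=1/j$. We do not know whether Theorem \ref{th2} has an analogue for reactions that are only $C^3$, and we do not classify the directions violating \eqref{nonres}.

The proof of Theorem \ref{th2} is a Newton iteration. Dividing the unknown by $\partial_\xi\phi$ to simplify the linearized equation is the device used by Kozlov \cite{ko} and Moser \cite{moser} for variational problems. Here there is no variational structure, so we construct a solution of the adjoint equation along with the wave. The exponentially accurate starting point is in the spirit of exponential averaging \cite{msu}. Theorem \ref{th3} rests on a classical Melnikov computation.

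\subsection{Expansion of the speed to all orders}

\begin{theorem}\label{th4}
Let {\rm(H1)} hold, and suppose that $\partial_u^kf\in C^1(\T^N\times[0,1])$ for all $k$. There are bounded functions $c_1,c_2,\dots$ on $\mathbb S^{N-1}$ such that, for every $m\ge1$,
$$c_{L,e}=c_{0,e}+Lc_1(e)+\dots+L^mc_m(e)+O(L^{m+1})\quad\hbox{as }L\to0^+,\hbox{ uniformly in }e.$$
The coefficient $c_1$ is given by \eqref{c1}.
\end{theorem}

The case $m=1$ was proved in \cite{dx} for $c_{0,e}\ne0$ and $f$ independent of $y$, and in \cite{dlx} for $N=1$ and $c_{0,e}=0$. Take the example of \cite{dx}, namely $N=2$, $A=I$, $e=(1,0)$ and $B=(\cos2\pi y_2,-\sin2\pi y_2)$, but with the balanced reaction $f_0$. Then $c_{0,e}=0$, while \eqref{c1} gives $c_1(e)=-1/(4\pi)$. So the rate in \eqref{rate} is optimal at zero homogenized speed too.

\medskip\noindent{\bf Outline of the paper.} Section 2 contains a linear estimate that is uniform in the speed. Theorems \ref{th1} and \ref{th4} are proved in Section 3, and Theorem \ref{th2} in Section 4. Section 5 deals with pinning.

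\section{An auxiliary linear problem}

We drop the index $e$ from $\phi_{0,e}$ and $c_{0,e}$. Unless stated otherwise, $L$ is small, $|c-c_0|\le1$, and constants and $o(1)$ terms are uniform in $L$ and $e$. For a small $\mu>0$, we write $\|v\|=\sup_\Omega\me^{\mu|\xi|}|v|$.

\subsection{The homogenized wave and the resolvent}

The profiles $\phi_0$ are dilations of a single decreasing profile, which converges exponentially at $\pm\infty$ together with its derivatives. Set
$$\varphi_0=-\phi_0',\qquad H=a_e\partial_\xi^2+(B^{\rm hom}\cdot e+c_0)\partial_\xi+\bar f'(\phi_0).$$
Let $w_0$ be the multiple of $\varphi_0\exp((B^{\rm hom}\cdot e+c_0)\xi/a_e)$ with $\int w_0\varphi_0=1$. It is positive and decays exponentially, and $H\varphi_0=H^*w_0=0$. We use two classical facts \cite{fm,sa,henry}. On bounded uniformly continuous functions with $\int w_0v=0$, the semigroup $\me^{tH}$ decays exponentially. Moreover, if $\|v\|<\infty$ and $\int w_0v=0$, then $Hh=v$ has a solution with $\|h\|+\|h'\|+\|h''\|\le C\|v\|$.

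Write $\cM=L^{-2}\cM_0+L^{-1}\cM_1+\cM_2$, where
$$\cM_0=\nabla_y\cdot(A\nabla_y\,),\quad \cM_1v=\nabla_y\cdot(Ae\,\partial_\xi v)+e\cdot A\nabla_y\partial_\xi v+B\cdot\nabla_yv,\quad\cM_2=(Ae\cdot e)\partial_\xi^2+(B\cdot e)\partial_\xi.$$
For $h=h(\xi)$ we have
\begin{equation}\label{twoscale}
\cM(h+L\chi_eh')=\mathcal Jh+L\cM_2(\chi_eh'),\qquad \mathcal Jh:=\cM_1(\chi_eh')+\cM_2h,
\end{equation}
and the mean of $\mathcal Jh$ in $y$ is $a_eh''+(B^{\rm hom}\cdot e)h'$. Hence $\cM_0\phi_2=-\mathcal J\phi_0-c_0\phi_0'-f(y,\phi_0)$ has a solution $\phi_2$ of zero mean in $y$. By Schauder estimates on $\T^N$, the two-scale approximation $p=\phi_0+L\chi_e\phi_0'+L^2\phi_2$, also used in \cite{dx}, is of class $C^2$ and satisfies
\begin{equation}\label{p}
\|p-\phi_0\|+\|\nabla_{\xi,y}(p-\phi_0)\|+\|\cF_{c_0}(p)\|\le CL.
\end{equation}
Below, when $v$ and $\partial_\xi v$ are bounded and continuous, $\cM v=h$ means that $\cA_L[v(x\cdot e+s,x/L)]=h(x\cdot e+s,x/L)$ weakly for every $s$.

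We recall two facts on parabolic equations.
\begin{itemize}
\item[(P1)] (\cite{ar}) The fundamental solution $K_L$ of $\partial_t-\cA_L$ has mass one, and
$$0<K_L(t,x_0,x_0+x)\le Ct^{-N/2}\exp\big(Ct-|x|^2/(Ct)\big).$$
Bounded solutions with bounded source terms are H\"older continuous, uniformly in $L$.
\item[(P2)] (\cite{blp}) Let $L_j\to0$, and let $V_j$ be uniformly bounded solutions of $\partial_tV_j=\cA_{L_j}V_j+h_j$ in $\R^{1+N}$, where $h_j\to h$ weakly-$*$ in $L^\infty$. Then a subsequence converges locally uniformly to a solution of $V_t=\nabla\cdot(A^{\rm hom}\nabla V)+B^{\rm hom}\cdot\nabla V+h$.
\end{itemize}

Let $n=(A^{\rm hom}+(A^{\rm hom})^T)e/(2a_e)$, so that $n\cdot e=1$, and write $x'=x-(x\cdot e)n\in e^\perp$. We use the coordinates $(\xi,x',t)$, where $\xi=x\cdot e-ct+s$. The choice of $n$ removes the mixed derivatives. Thus, for $c=c_0$, the linearized homogenized equation reads $V_t=HV+\mathcal DV$, where $\mathcal D$ is an elliptic operator in $x'$ with constant coefficients. For $\eta=(\kappa,\omega)\in e^\perp\times\R$, the symbol of $\partial_t-\mathcal D$ is
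\begin{equation}\label{lambda}
\lambda(\eta)=A^{\rm hom}\kappa^\flat\cdot\kappa^\flat+i(\omega-B^{\rm hom}\cdot\kappa^\flat),\qquad\kappa^\flat=\kappa-(\kappa\cdot n)e.
\end{equation}

Fix a large constant $\beta$. For a bounded Borel function $h$ on $\Omega$, define
\begin{equation}\label{G}
G_c(\eta)h(\xi,y)=\int_0^\infty\!\!\!\int_{\R^N}\me^{-\beta t+i(\kappa\cdot x'-\omega t)}K_L(t,Ly,Ly+x)\,h\Big(\xi+x\cdot e+ct,\,y+\frac xL\Big)dx\,dt.
\end{equation}
On the \emph{twisted slices} $\me^{i(\kappa\cdot x'+\omega t)}h^s$, this operator acts as $(\partial_t+\beta-\cA_L)^{-1}$. Its norm for $\|\cdot\|_\infty$ is at most $1/\beta$. We omit $\eta$ when $\eta=0$. Thus $G_c$ is the inverse of $\beta-\cM-c\partial_\xi$. It preserves order and commutes with translations in $\xi$.

\subsection{Removal of the neutral modes}

Each slice of a wave can be displaced by an amount depending on $(x',t)$. These displacements are described by functions of
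$$z=y-\xi n/L\in\T^N,$$
and we regard any function of $z$ as a function on $\Omega$. Put $e_k(z)=\me^{2\pi ik\cdot z}$, and
$$\kappa_k=\frac{2\pi}L\big(k-(k\cdot e)e\big),\qquad\nu_k=\frac{2\pi}Lk\cdot n,\qquad\eta_k=(\kappa_k,c\nu_k).$$
On a slice, $z=(x'+(ct-s)n)/L$, so $e_k$ oscillates in $(x',t)$ with frequency $\eta_k$. Let $g(x',t)$ be the Gaussian with Fourier transform $\me^{-|\eta|^2}$, and define
\begin{gather*}
\pi_0v(z)=\int_\R w_0(\xi)\,v(\xi,z+\xi n/L)\,d\xi,\\
S(\eta)\theta(z)=\iint g(x',t)\,\me^{i(\kappa\cdot x'+\omega t)}\,\theta\big(z+(x'+ctn)/L\big)dx'dt,\qquad\Pi(\eta)=\varphi_0S(\eta)^2\pi_0.
\end{gather*}
Then $S(\eta)e_k=\me^{-|\eta+\eta_k|^2}e_k$. On twisted slices, $\Pi(\eta)$ acts as $V\mapsto\varphi_0\,g*g*\int w_0V\,d\xi$. We also write $\pi=S\pi_0$ and $\iota=\varphi_0S$, so that $\Pi=\iota\pi$.

Let $q_0=\partial_uf(y,\phi_0)$. For a bounded complex Borel function $q$, set
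$$\cL=\cM+c\partial_\xi+q,\qquad\cK(\eta)=I-G_c(\eta)\big(\beta+q-\Pi(\eta)\big).$$
We take $\beta>1+\|\partial_uf\|_\infty+\|\varphi_0\|_\infty\|w_0\|_{L^1}$.

\begin{lemma}\label{lin}
If $\mu$ and $\eps:=L+|c-c_0|+\|q-q_0\|_\infty$ are small enough, then $\cK(\eta)$ is invertible for both norms $\|\cdot\|_\infty$ and $\|\cdot\|$, on Borel functions and on continuous functions. The operators $\cK(\eta)^{-1}$ and $R(\eta):=\cK(\eta)^{-1}G_c(\eta)$, and their $\eta$-derivatives up to order three, have norm at most $C$. Moreover,
\begin{equation}\label{Rlimit}
\pi_0R(\eta)\varphi_0\to\big(\lambda(\eta)+\me^{-2|\eta|^2}\big)^{-1}\quad\hbox{as }\eps\to0,
\end{equation}
uniformly in $z$ and $e$, and locally uniformly in $\eta$.
\end{lemma}

Thus $R=R(0)$ is the inverse of $\Pi-\cL$. From the definitions we also have
\begin{equation}\label{cov}
R(e_kh)=e_kR(\eta_k)h.
\end{equation}

\begin{proof}
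{\bf Step 1}: We show that $\|v\|_\infty\le C\|\cK_rv\|_\infty$ for $\cK_r=\cK(\eta)+rG_c(\eta)$ and all $r\in[0,\beta]$.

Suppose not. Then there are data with $\eps_j\to0$, $e_j\to e$, $r_j\to r$ and arbitrary frequencies, and functions $v_j$ with $\|v_j\|_\infty=1$ and $\|\cK_{r_j}v_j\|_\infty\to0$. Choose a twisted slice $V_j$ of $v_j-\cK_{r_j}v_j$, with parameter $s_j$, such that $|V_j(0,x_j)|\ge1/2$ at a point $x_j=O(L_j)$. It satisfies
$$\partial_tV_j=\cA_{L_j}V_j+(q_0-r_j-\Pi)V_j+o(1)$$
uniformly. By (P1) and (P2), a subsequence converges to a bounded entire function $V\not\equiv0$.

If $|s_j|\to\infty$ along a subsequence, then $V$ solves an equation with constant coefficients whose zeroth-order coefficient is $\bar f'(0)-r$ or $\bar f'(1)-r$. This coefficient is negative, so $V=0$. Otherwise we may assume that $s_j$ converges, and then
$$V_t=HV+\mathcal DV-rV-\varphi_0\,g*g*\theta,\qquad\theta(x',t):=\int w_0V\,d\xi.$$
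Integration against $w_0$ gives $(\lambda(\eta)+r+\me^{-2|\eta|^2})\hat\theta=0$ in the sense of distributions. The first factor has positive real part, so $\theta=0$. Hence $V(t)=\me^{(t-t_0)(\mathcal D-r)}\me^{(t-t_0)H}V(t_0)$, and letting $t_0\to-\infty$ gives $V=0$. Both cases are contradictory.

{\bf Step 2}: We prove the remaining assertions.

The operator $\cK_\beta=I-G_c(\eta)(q-\Pi(\eta))$ is invertible by the choice of $\beta$. By Step 1 and the method of continuity, so is $\cK(\eta)$. Conjugation by $\me^{\mu|\xi|}$ changes $G_c(\eta)$ and $\Pi(\eta)$ by $O(\mu)$ in operator norm, thanks to (P1) and the decay of $\varphi_0$ and $w_0$. This gives the weighted bound. Derivatives in $\eta$ only insert powers of $x'$ and $t$ into the kernels, and so they are bounded too.

Finally, consider twisted slices of $R(\eta)\varphi_0$ with $s=O(L)$; these reach every $z$ at a point $(x',t)=O(L)$. As $\eps\to0$, they converge along subsequences to a bounded solution of the last equation in Step 1, with $r=0$ and source term $\me^{i(\kappa\cdot x'+\omega t)}\varphi_0$. That solution is unique by Step 1, so it equals the source term divided by $\lambda(\eta)+\me^{-2|\eta|^2}$. This proves \eqref{Rlimit}.
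\end{proof}

\section{Existence and speed asymptotics: Proofs of Theorems \ref{th1} and \ref{th4}}

Define the order-preserving map
$$Q_c\phi=G_c\big(\beta\phi+f(y,\phi)\big).$$
It fixes $0$ and $1$, and it preserves monotonicity in $\xi$. If $\phi$ is nonincreasing in $\xi$, then $Q_c\phi$ is nonincreasing in $c$. A bounded Borel function satisfies $\phi=Q_c\phi$ if and only if all its slices solve \eqref{eq}.

\subsection{A comparison lemma}

The following barriers are of the type introduced by Fife and McLeod \cite{fm}.

\begin{lemma}\label{barrier}
Given $C_1$, there are $K_1,K_2>0$ such that the following holds for small $L$. Suppose that
$$\|P-\phi_0\|+\|\partial_\xi(P-\phi_0)\|+|\bar c-c_0|\le C_1L,\qquad|\cF_{\bar c}(P)|\le\eps,\qquad0<\eps\le C_1L.$$
Put $P^\pm=P\pm K_1\eps$ and $c^\pm=\bar c\pm K_2\eps$. Then
\begin{equation}\label{strict}
Q_{c^+}P^+\le P^+-\eps/\beta,\qquad Q_{c^-}P^-\ge P^-+\eps/\beta,\qquad\inf P^+>0,\qquad\sup P^-<1.
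\end{equation}
Moreover, the speed of any ordered pulsating wave lies in $(c^-,c^+)$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other is symmetric. We have
$$\cF_{c^+}(P^+)\le\eps+K_2\eps\,\partial_\xi P+f(y,P^+)-f(y,P).$$
Take $K_1=3/\gamma_0$. On the bounded interval where $\delta_0/2\le\phi_0\le1-\delta_0/2$, the derivative $\partial_\xi P$ is bounded above by a negative constant. The right-hand side is therefore at most $-\eps$ there if $K_2$ is large. Elsewhere, \eqref{stable} bounds it by $\eps(1+K_2C_1L-3)\le-\eps$. Since $P^+-Q_{c^+}P^+=-G_{c^+}\cF_{c^+}(P^+)$, the first inequality follows. If $m=\inf P^+\le0$, it gives $P^+\ge Q_{c^+}m+\eps/\beta\ge m+\eps/\beta$, which is impossible.

Let $(\phi,c)$ be an ordered wave with $c\ge c^+$. Then $\phi\le Q_{c^+}\phi$. The function $\Delta(h)=\sup(\phi-P^+(\cdot-h,\cdot))$ is continuous, nonpositive for large $h$, and positive for very negative $h$. But by \eqref{strict}, $\Delta(h)\le0$ implies $\Delta(h)\le-\eps/\beta$. This is a contradiction.
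\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Apply Lemma \ref{barrier} with $P=p$, $\bar c=c_0$ and $\eps=CL$. Let $\ell(\phi)=\int_{-M-1}^{-M}\int_{\T^N}\phi$, where $M$ is fixed so that $\ell_0:=\ell(\phi_0)>1-\delta_0$ for all $e$.

\medskip{\bf Step 1}: We find $c\in[c^-,c^+]$ and $\phi:\Omega\to[0,1]$, nonincreasing in $\xi$, with $\phi=Q_c\phi$ and $\ell(\phi)=\ell_0$.

We truncate the cylinder and fix the speed by a normalization, as is customary for traveling fronts (see e.g. \cite{du}). For large $r$, let $\mathcal P_r$ be the closed convex subset of $L^1_{\rm loc}(\Omega)$ formed by the functions that are nonincreasing in $\xi$, equal to $1$ for $\xi<-r$, and equal to $0$ for $\xi>r$. Map $(\phi,c)\in\mathcal P_r\times[c^-,c^+]$ to the following pair: the element of $\mathcal P_r$ that agrees with $Q_c\phi$ on $|\xi|<r$, and the point of $[c^-,c^+]$ nearest to $c+\ell(\phi)-\ell_0$.

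This map is continuous, by the Gaussian bound and the continuity of translations in $L^1_{\rm loc}$. Furthermore, $u=Q_c\phi$ satisfies, for some $\alpha>0$,
$$\int_\R|u(\xi+h,y)-u(\xi,y)|\,d\xi\le|h|,\qquad|u(\xi+x\cdot e,y+x/L)-u(\xi,y)|\le C|x|^\alpha,$$
by monotonicity and (P1). These two families of translations generate all translations of $\Omega$. So the functions $Q_c\phi$ form a precompact set in $L^1_{\rm loc}$, and Schauder's theorem gives a fixed point $(\phi_r,c_r)$.

If $\ell(\phi_r)>\ell_0$, then $c_r=c^+$. Choose $M'$ such that $P^+\ge1$ for $\xi\le-M'$. For $h\ge M'-r$, the inequality $\phi_r\le P^+(\cdot-h,\cdot)$ holds automatically on $|\xi|>r$. For $h=M'+r$ it holds everywhere. Whenever it holds almost everywhere, \eqref{strict} improves it by $\eps/\beta$ on $|\xi|<r$. We may therefore decrease $h$ to $M'-r$. For large $r$ this gives $\ell(\phi_r)\le2K_1\eps<\ell_0$, a contradiction. In the same way $P^-$ excludes $\ell(\phi_r)<\ell_0$.

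Letting $r\to\infty$ along a subsequence, we get $(\phi,c)$ with $\ell(\phi)=\ell_0$ and $\phi=Q_c\phi$ almost everywhere. Choose a Borel representative that is nonincreasing and right-continuous in $\xi$ for every $y$. Then $Q_c\phi$ has the same properties, so $Q_c\phi(\cdot,y)\equiv\phi(\cdot,y)$ for almost every $y$. Since \eqref{G} integrates in $x$ against a density, $Q_cQ_c\phi=Q_c\phi$ everywhere. We replace $\phi$ by $Q_c\phi$.

\medskip{\bf Step 2}: We show that $\|\phi-\phi_0\|_\infty\to0$ as $L\to0$, uniformly in $e$.

Take $L_j\to0$, $e_j\to e$, and the corresponding pairs $(\phi_j,c_j)$. Then $c_j\to c_0$. By (P1) and (P2), a subsequence of $u_j(t,x)=\phi_j(x\cdot e_j-c_jt,x/L_j)$ converges locally uniformly to a solution $u$ of the homogenized equation.

Suppose that $x\cdot e-c_0t<\tilde x\cdot e-c_0\tilde t$. Choose $\tilde x_j\to\tilde x$ with $\tilde x_j-x\in L_j\Z^N$. By monotonicity and periodicity, $u_j(t,x)\ge u_j(\tilde t,\tilde x_j)$ for large $j$. Hence $u=\Phi(x\cdot e-c_0t)$ with $\Phi$ nonincreasing. Similarly, $\phi_j(\xi,y)$ lies between the values of $u_j(0,\cdot)$ at two points of $L_j(y+\Z^N)$ within $CL_j$ of $\xi e_j$. Thus $\phi_j\to\Phi$ locally uniformly in $\Omega$, and $\ell(\Phi)=\ell_0$.

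Now $\Phi$ solves the same ordinary differential equation as $\phi_0$. The limit $\Phi(-\infty)$ is a zero of $\bar f$ larger than $1-\delta_0$, so it equals $1$. Also $\Phi\not\equiv1$. The unstable manifold of the saddle $(1,0)$ has a single branch in $\{\Phi<1\}$, so $\Phi$ is a translate of $\phi_0$. The normalization gives $\Phi=\phi_0$. Since $\phi_j$ is monotone with values in $[0,1]$, the convergence is uniform on $\Omega$.

\medskip{\bf Step 3}: We prove \eqref{rate}.

By Step 2 and the intermediate value theorem, we may translate $\phi$ in $\xi$ by $o(1)$ so that $v=\phi-p$ satisfies $\int_\Omega w_0v=0$. This says that $\pi v$ has zero mean. Let $q=\int_0^1\partial_uf(y,p+tv)\,dt$, so that $\|q-q_0\|_\infty=o(1)$. We have
\begin{equation}\label{veq}
v=G_c\big((\beta+q)v+\cF_c(p)\big),\qquad\hbox{that is,}\qquad v=R\big(\iota\pi v+\cF_c(p)\big).
\end{equation}

Monotonicity now controls the neutral modes. For $h\ge0$, we have $v(\xi-h,y)\ge v(\xi,y)-Ch$. Since $w_0>0$ and $w_0'\in L^1$,
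$$\pi_0v(z+hn/L)=\int w_0(\xi-h)\,v(\xi-h,z+\xi n/L)\,d\xi\ge\pi_0v(z)-Ch.$$
The same inequality holds for $\pi v=S\pi_0v$. Because of the Gaussian convolution, we also have $|\pi v(z+x'/L)-\pi v(z)|\le C|x'|$ for $x'\in e^\perp$. Any point of $\T^N$ can be reached from any other by a translation $(hn+x')/L$ with $0\le h\le CL$ and $|x'|\le CL$. So the oscillation of $\pi v$ is at most $CL$, and hence $|\pi v|\le CL$.

Lemma \ref{lin}, \eqref{p} and \eqref{veq} give $\|v\|\le CL$. This proves \eqref{rate} and \eqref{limits}. The positivity of $K_L$ gives $0<\phi<1$, so $(\phi,c)$ is an ordered pulsating wave.

\medskip{\bf Step 4}: We prove the $H^1$ bound, following \cite[Lemma 2.1]{dx}.

By \eqref{veq}, $v=G_ch$ with $\|h\|_{L^2(\Omega)}\le CL$. Take the Fourier transform in $\xi$ and put $\nabla_\nu=L^{-1}\nabla_y+i\nu e$. Then
$$(\beta-ic\nu)\hat v-\nabla_\nu\cdot(A\nabla_\nu\hat v)-B\cdot\nabla_\nu\hat v=\hat h\quad\hbox{in }\T^N.$$
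Test this with the conjugate of $\hat v$. As $\beta$ is large, the real part gives $\|\nabla_\nu\hat v\|_2^2+\|\hat v\|_2^2\le C\|\hat h\|_2\|\hat v\|_2$. The imaginary part then gives $|c\nu|\,\|\hat v\|_2\le C\|\hat h\|_2$. Therefore
\begin{equation}\label{energy}
\|\tilde\nabla v\|_{L^2(\Omega)}+|c|\,\|\partial_\xi v\|_{L^2(\Omega)}\le CL.
\end{equation}
The identity $\nabla_yv=L(\tilde\nabla v-e\partial_\xi v)$ and \eqref{p} complete the proof. \qed

\subsection{Proof of Theorem \ref{th4}}

We choose the extension of $f$ smooth in $u$. Let $\mathcal S^j$ be the space of functions $h$ such that $\me^{\mu|\xi|}\|\partial_\xi^kh(\xi,\cdot)\|_{C^{j,1/2}(\T^N)}$ is bounded for each $k$. We construct $P_m$ and $\bar c_m=\sum_{k\le m}c_kL^k$ such that $P_m-\phi_0$ is a polynomial in $L$, without constant term and with coefficients in $\mathcal S^2$, and $\cF_{\bar c_m}(P_m)=O(L^{m+1})$ in $\mathcal S^0$. All bounds are uniform in $e$.

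Start from $P_0=p$. Given $P_m$, Taylor's formula gives $\cF_{\bar c_m}(P_m)=L^{m+1}r_m+O(L^{m+2})$ with $r_m\in\mathcal S^0$. Put $c_{m+1}=\int_\Omega w_0r_m$. We can then solve
$$Hh=-c_{m+1}\phi_0'-\int_{\T^N}r_m\,dy,\qquad\cM_0h_2=-\big(r_m+\mathcal Jh+c_0h'+q_0h+c_{m+1}\phi_0'\big)$$
in $\mathcal S^2$. Indeed, the first equation says that the right-hand side of the second has zero mean in $y$. By \eqref{twoscale}, $P_{m+1}=P_m+L^{m+1}(h+L\chi_eh'+L^2h_2)$ has the required properties. Lemma \ref{barrier} now gives $|c_{L,e}-\bar c_m|\le C_mL^{m+1}$. Computing $r_0$, we find
\begin{equation}\label{c1}
c_1=\int_\Omega w_0\Big(\cM_1\phi_2+\cM_2(\chi_e\phi_0')+\chi_e\big(c_0\phi_0''+\partial_uf(y,\phi_0)\phi_0'\big)\Big)d\xi\,dy.
\end{equation}
This completes the proof. \qed

\section{Analytic profiles: Proof of Theorem \ref{th2}}

We assume (HA), and choose the real extension of $f$ to agree with the analytic one near $[0,1]$.

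\subsection{Reduction to the torus}

Let $\cX_\rho$ be the space of continuous functions on $\{|{\rm Im}\,\xi|<\rho\}\times\T^N$ that are holomorphic in $\xi$, with norm $\|v\|_\rho=\sup\me^{\mu|{\rm Re}\,\xi|}|v|$. Let $\cW_\rho$ be the Banach algebra of functions on $\T^N$ with norm
$$|\theta|_\rho=\sum_k|\hat\theta_k|\,\me^{\rho\wt k},\qquad\wt k:=|\kappa_k|+|\nu_k|.$$
Note that $\wt k\ge|k|/(CL)$, so $\sum_k\me^{-\delta\wt k}\le C\delta^{-N}$ for $0<\delta\le1$.

By the existence theorem for analytic differential equations and Gronwall's lemma, $\phi_0$ extends holomorphically to a strip, with $|\phi_0^{(k)}(\xi+ih)|\le C_k\varphi_0(\xi)$ for $k\ge1$. Hence $w_0$ and $p$ extend too, and \eqref{p} holds in $\cX_{4\rho_0}$ for small $\rho_0>0$.

We fix $\rho_0$ and $\eps_1$ small. For $\rho_0\le\rho\le4\rho_0$, a pair $(\phi,c)$ is \emph{$\rho$-admissible} if it is real for real $\xi$ and $\|\phi-\phi_0\|_\rho+|c-c_0|\le\eps_1$. To such a pair we attach $q=\partial_uf(y,\phi)$, the operators $\cL$, $R$, $\pi$, $\iota$ of Section 2, and
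$$T=I-\pi R\iota,$$
which acts on functions on $\T^N$. Since $R$ inverts $\Pi-\cL$,
\begin{equation}\label{reduce}
v=R(\iota\theta+h)\quad\Longrightarrow\quad\cL v+h=\iota(\pi Rh-T\theta).
\end{equation}

A \emph{symbol} is a family $b=(b_j(\eta))_{j\in\Z^N}$. It defines the operator $\Op(b)e_k=\sum_jb_j(\eta_k)e_{k+j}$, and it is \emph{real} if $b_{-j}(-\eta)=\overline{b_j(\eta)}$. The superscript $t$ denotes transposition for the bilinear form $\int_{\T^N}\theta_1\theta_2$. Both $\Op(b)$ and $\Op(b)^t$ have norm at most $\sum_j\me^{\rho\wt j}\sup|b_j|$ on $\cW_\rho$. By \eqref{cov}, $T=\Op(m)$ with the real symbol
\begin{equation}\label{m}
m_j(\eta)=\delta_{j0}-\me^{-|\eta|^2-|\eta+\eta_j|^2}\int_{\T^N}e_{-j}\,\pi_0R(\eta)\varphi_0.
\end{equation}

\begin{lemma}\label{strip}
For a $\rho$-admissible pair, $R(\eta)$ and its $\eta$-derivatives up to order three are bounded by $C$ on $\cX_\rho$, and
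$$\|\iota\theta\|_\rho\le C|\theta|_\rho,\qquad|\widehat{(\pi v)}_k|\le C\me^{-\rho\wt k}\|v\|_\rho,\qquad\|m_j\|_{C^3}\le C\me^{-\rho\wt j}.$$
Let $(\phi',c')$ be another $\rho$-admissible pair. The differences of the corresponding $R(\eta)$, $\iota$, $\pi$, $m_j$ obey the same bounds, with $\rho-\delta$ in place of $\rho$ in the target space and in the exponents, and with the extra factor $\delta^{-1}(\|\phi-\phi'\|_\rho+|c-c'|)$.
\end{lemma}

\begin{proof}
A change of variables gives
$$\Pi(\eta)v(\xi,y)=\varphi_0(\xi)\iiint(g*g)(x',t)\,\me^{i(\kappa\cdot x'+\omega t)}(w_0v)\Big(\xi+r-ct,\,y+\frac{rn+x'}L\Big)dr\,dx'dt.$$
This formula and \eqref{G} make sense for complex $\xi$. Let $\cK_\zeta$ be the operator $\cK(\eta)$, acting on functions of real $\xi$, with $q,\varphi_0,w_0$ translated by the complex number $\zeta$. It depends holomorphically on $\zeta$, and $\cK_\zeta$ is conjugate to $\cK_{i{\rm Im}\,\zeta}$ by a real translation. For small $\rho_0$ and $\eps_1$, the latter is a small perturbation of the operator in Lemma \ref{lin} with $q=q_0$, so it has a bounded inverse. For $h\in\cX_\rho$, the function $\cK_\zeta^{-1}[h(\cdot+\zeta,\cdot)]$ is holomorphic in $\zeta$, and equals $(\cK^{-1}h)(\cdot+\zeta,\cdot)$ for real $\zeta$. This gives the bounds on $R(\eta)$.

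Next, $|e_k|\le\me^{\rho|\nu_k|}$ on the strip, which bounds $\iota$. Also,
$$\widehat{(\pi_0v)}_k=\int_\Omega w_0\,v\,\me^{-2\pi ik\cdot y+i\nu_k\xi}\,d\xi\,dy.$$
Shifting the contour in $\xi$ gains the factor $\me^{-\rho|\nu_k|}$. The Gaussians supply the decay in $\kappa_k$, because $|\eta|^2+|\eta+\eta_j|^2\ge|\kappa_j|^2/2$. This bounds $\pi$ and $m_j$.

Finally, $c$ enters $G_c(\eta)$ and $\Pi(\eta)$ only through a translation of $\xi$ by $\pm ct$. So these operators are Lipschitz in $c$ at the cost of one $\xi$-derivative. In the Gaussian factors, a derivative in $c$ costs $C|\nu_k|$. The bounds on differences follow from Cauchy's estimate and the identity $\cK^{-1}-\cK'^{-1}=\cK^{-1}(\cK'-\cK)\cK'^{-1}$.
\end{proof}

Put $d(\eta)=\min(1,|\eta|)$ and $m^{\rm hom}=\lambda/(\lambda+\me^{-2|\eta|^2})$. By \eqref{lambda}, ${\rm Re}\,\lambda+|\lambda|^2\ge|\eta|^2/C$. Hence
\begin{equation}\label{mhom}
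m^{\rm hom}(0)=0,\qquad{\rm Re}\,m^{\rm hom}=\frac{\me^{-2|\eta|^2}{\rm Re}\,\lambda+|\lambda|^2}{|\lambda+\me^{-2|\eta|^2}|^2}\ge\frac{d(\eta)^2}C.
\end{equation}
By \eqref{Rlimit} and \eqref{m}, $m_0\to m^{\rm hom}$ uniformly as $L+|c-c_0|+\|\phi-\phi_0\|_\rho\to0$. By interpolation with the $C^3$ bound, the convergence holds in $C^2$.

\subsection{The small divisors}

The next lemma is the key step. If an operator close to $\Op(m^{\rm hom})$ and its transpose both annihilate constants, then its off-diagonal entries are small precisely where the diagonal ones are.

\begin{lemma}\label{divisor}
There is $\eps_2>0$ with the following property. Let $\gamma,\delta\in(0,1)$, and suppose that
\begin{equation}\label{dk}
d_k:=d(\eta_k)\ge\gamma|k|^{-\tau}\quad\hbox{for all }k\ne0.
\end{equation}
Let $b$ be a real symbol such that
\begin{equation}\label{bsmall}
\|b_0-m^{\rm hom}\|_{C^2}+\gamma^{-2}\sum_{j\ne0}|j|^{2\tau}\me^{\rho\wt j}\|b_j\|_{C^2}\le\eps_2.
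\end{equation}
Then there is a real operator $T^\sharp$ such that, for all $\delta\le\rho'\le\rho$:
\begin{itemize}
\item[\rm(i)] $\Op(b)-T^\sharp$ and its transpose have norm at most $|\Op(b)1|_{\rho'}+|\Op(b)^t1|_{\rho'}$ on $\cW_{\rho'}$;
\item[\rm(ii)] for real $h\in\cW_{\rho'}$ of zero mean, each of the equations $T^\sharp\vartheta=h$ and $(T^\sharp)^t\vartheta=h$ has a real solution with $|\vartheta|_{\rho'-\delta}\le C\gamma^{-2}\delta^{-2\tau}|h|_{\rho'}$.
\end{itemize}
\end{lemma}

\begin{proof}
The $j$-th Fourier coefficients of $\Op(b)1$ and $\Op(b)^t1$ are $b_j(0)$ and $b_j(-\eta_j)$, respectively. Put $b_0^\sharp=b_0-b_0(0)$. For $j\ne0$, put $\zeta_j(\eta)=(1-|\eta|/d_j)_+$ and
$$b_j^\sharp(\eta)=b_j(\eta)-b_j(0)\zeta_j(\eta)-b_j(-\eta_j)\zeta_j(\eta+\eta_j).$$
Then $T^\sharp=\Op(b^\sharp)$ is real and satisfies (i).

Each $b_j^\sharp$ vanishes at $0$ and at $-\eta_j$. So the row and the column of index $0$ of $T^\sharp$ vanish, and we may restrict $T^\sharp$ to functions of zero mean. For $j\ne0$, the supremum and the Lipschitz constant of $b_j^\sharp$ are at most $Cd_j^{-1}\|b_j\|_{C^1}$. Since $d(\eta)+d(\eta+\eta_j)\ge d_j$, we get
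\begin{equation}\label{off}
|b_j^\sharp(\eta)|\le\frac{C\|b_j\|_{C^1}}{d_j}\min\{d(\eta),d(\eta+\eta_j)\}\le\frac{C\|b_j\|_{C^1}}{d_j^2}\,d(\eta)\,d(\eta+\eta_j).
\end{equation}
The function $F={\rm Re}(b_0-m^{\rm hom})$ is even, so $|F(\eta)-F(0)|\le C\eps_2d(\eta)^2$. With \eqref{mhom}, this gives ${\rm Re}\,b_0^\sharp\ge d^2/C$ if $\eps_2$ is small.

Let $\mathsf D$ be the multiplier $e_k\mapsto d_ke_k$. We have shown that the diagonal part of $\mathsf D^{-1}T^\sharp\mathsf D^{-1}$ has an inverse bounded by $C$. By \eqref{dk}--\eqref{off}, its off-diagonal part has norm at most $C\eps_2$ on $\cW_{\rho'}$. The same holds for the transpose. A Neumann series inverts both operators. Finally, $\mathsf D^{-1}$ maps $\cW_{\rho'}$ into $\cW_{\rho'-\delta/2}$ with norm at most $C\gamma^{-1}\delta^{-\tau}$, because $|k|\le C\wt k$. This proves (ii).
\end{proof}

\subsection{The initial approximation}

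\begin{lemma}\label{start}
There is $\sigma_0>0$ such that, for small $L$ and every $e$, some $4\rho_0$-admissible pair $(\phi_*,c_*)$ satisfies
$$\|\phi_*-\phi_0\|_{4\rho_0}+|c_*-c_0|\le CL,\qquad\|\cF_{c_*}(\phi_*)\|_{3\rho_0}\le\me^{-\sigma_0/L}.$$
\end{lemma}

\begin{proof}
Let $|c-c_0|\le KL$, with $K$ to be chosen, and let $R$ be attached to $(p,c)$. The equation $\cF_c(p+v)=\Pi v$ is equivalent to
$$v=R\big(\cF_c(p)+f(y,p+v)-f(y,p)-\partial_uf(y,p)v\big).$$
For small $L$, the contraction principle gives a real solution $v_c$ with $\|v_c\|_{4\rho_0}\le C(1+K)L$. By Lemma \ref{strip}, it is continuous in $c$ with values in $\cX_{3\rho_0}$. Since $\cF_c(p)=\cF_{c_0}(p)+(c-c_0)\partial_\xi p$, we obtain from \eqref{p} and \eqref{Rlimit} that
$$\Big|\int_{\T^N}\pi v_c+(1+o(1))(c-c_0)\Big|\le CL+C(1+K)^2L^2,$$
with $C$ independent of $K$. For $K$ large and fixed, $\int\pi v_c$ therefore vanishes at some $c=c_*$. Put $\phi_*=p+v_{c_*}$. Then $\cF_{c_*}(\phi_*)=\iota\pi v_{c_*}$, and $\pi v_{c_*}$ has zero mean. Lemma \ref{strip} gives
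$$\|\cF_{c_*}(\phi_*)\|_{3\rho_0}\le C\sum_{k\ne0}\me^{-\rho_0\wt k}\le\me^{-\sigma_0/L}.\qedhere$$
\end{proof}

By Lemma \ref{barrier} and Cauchy's estimate,
\begin{equation}\label{cstar}
|c_{L,e}-c_*|\le C\me^{-\sigma_0/L}.
\end{equation}

\subsection{The iteration}

We iterate on real triples $(\phi,c,\psi)$, where $(\phi,c)$ is admissible and $\psi$ is a function on $\T^N$. To a triple we attach
$$E=\cF_c(\phi),\qquad\varphi=-\partial_\xi\phi,\qquad\alpha=\pi\varphi,\qquad\tilde T\vartheta=\psi\,T(\alpha\vartheta).$$
Then $\tilde T=\Op(b)$, where
\begin{equation}\label{b}
b_j(\eta)=\sum_{j_1+j_2+j_3=j}\hat\psi_{j_1}\,m_{j_2}(\eta+\eta_{j_3})\,\hat\alpha_{j_3}.
\end{equation}
Differentiating $E=\cF_c(\phi)$ gives $\cL\varphi=-\partial_\xi E$. Hence $\varphi=R(\iota\alpha+\partial_\xi E)$, and
\begin{equation}\label{ward}
T\alpha=\pi R\,\partial_\xi E.
\end{equation}
So $\alpha$ is almost in the kernel of $T$, and $\psi$ is meant to approximate the kernel of $T^t$. The \emph{defect} of the triple at width $\rho$ is $\|E\|_\rho+|T^t\psi|_\rho$. The \emph{distance} of two triples at width $\rho$ is
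\begin{align*}
\|\phi-\phi'\|_\rho&+\|\varphi-\varphi'\|_\rho+|c-c'|+|\psi-\psi'|_\rho+|\alpha-\alpha'|_\rho\\
&+\sum_j(1+|j|)^{2\tau}\me^{\rho\wt j}\|b_j-b_j'\|_{C^2}.
\end{align*}

\medskip{\bf Step 1}: We examine the triples near $(\phi_*,c_*,1)$.

For this triple, $\hat\alpha_0=1+O(L)$. By Lemma \ref{strip}, the coefficients $\hat\alpha_j$ and the symbols $m_j$, $b_j$ are $O(\me^{-3\rho_0\wt j})$. Their contributions with $j\ne0$ to all norms at width $2\rho_0$ are thus exponentially small in $1/L$. In particular, $\|b_0-m^{\rm hom}\|_{C^2}=o(1)$. The coefficients of $T^t1$ are $m_j(-\eta_j)$. The one with $j=0$ is exponentially small too, since
$$\hat\alpha_0\,m_0(0)=\int T\alpha-\sum_{j\ne0}m_j(-\eta_j)\hat\alpha_{-j}$$
and \eqref{ward} holds. After decreasing $\sigma_0$, the defect at width $2\rho_0$ is at most $\me^{-\sigma_0/L}$, and so is the sum over $j\neq0$ in \eqref{bsmall} with $\rho=2\rho_0$.

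Let $\gamma=\me^{-\sigma/L}$, where $\sigma\le\sigma_0/3$ will be chosen later, and assume \eqref{nonres}. For $\rho_0\le\rho\le2\rho_0$, call a triple \emph{$\rho$-good} if its distance to $(\phi_*,c_*,1)$ at width $\rho$ is at most $\gamma^3$. For small $L$, a $\rho$-good triple satisfies \eqref{bsmall}, and by \eqref{Rlimit},
$$|\alpha-1|_\rho\le\frac12,\qquad|\psi-1|_\rho\le\frac12,\qquad\int\psi\,\pi R\varphi\ge\frac12.$$
It also satisfies \eqref{dk}. Indeed, if $D(e)\ge\gamma/2$, then $|\eta_k|\ge|\kappa_k|=2\pi\operatorname{dist}(k,\R e)/L\ge\gamma|k|^{-\tau}$. Otherwise $|c|\ge\gamma/4$ by \eqref{nonres} and \eqref{cstar}, and then $|\eta_k|\ge\gamma\wt k/8\ge\gamma$.

\medskip{\bf Step 2}: We carry out one Newton step.

Let $\Lambda$ denote any quantity of the form $C(\gamma\delta)^{-C}$, with $C$ independent of $L,e,\sigma,\rho,\delta$. Consider a $\rho$-good triple with defect at most $\eps$, where $\rho-\delta\ge\rho_0$ and $\Lambda\eps\le\gamma^3$. We construct a triple whose distance to it is at most $\Lambda\eps$ and whose defect is at most $\Lambda\eps^2$, both at width $\rho-\delta$. The argument uses a fixed finite number of estimates. We make each on a strip narrower than the previous one by a fixed fraction of $\delta$, and we write $O(\cdot)$ for bounds in the corresponding norms.

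We have $\tilde T1=\psi T\alpha=O(\Lambda\eps)$ by \eqref{ward}, and $\tilde T^t1=\alpha T^t\psi=O(\eps)$. So Lemma \ref{divisor} provides $T^\sharp$ such that $\tilde T-T^\sharp$ and its transpose have norm $O(\Lambda\eps)$.

We first correct $(\phi,c)$. Put
$$\dot c=\frac{\int\psi\,\pi RE}{\int\psi\,\pi R\varphi},\qquad h=E-\dot c\,\varphi,$$
so that $\psi\,\pi Rh$ has zero mean. Solve $T^\sharp\vartheta=\psi\,\pi Rh$ by Lemma \ref{divisor}, and set
$$v=R\big(\iota(\alpha\vartheta)+h\big),\qquad\phi'=\phi+v,\qquad c'=c+\dot c.$$
Then $\dot c$, $\vartheta$ and $v$ are $O(\Lambda\eps)$. By \eqref{reduce},
$$\cL v+h=\iota\big(\psi^{-1}(T^\sharp-\tilde T)\vartheta\big)=O(\Lambda\eps^2).$$
Consequently,
$$E'=(\cL v+h)+\dot c\,\partial_\xi v+\big(f(y,\phi+v)-f(y,\phi)-qv\big)=O(\Lambda\eps^2).$$
The new pair is admissible. By Lemma \ref{strip} and the bound $|\eta_k-\eta_k'|\le|\dot c|\wt k$, the function $\alpha'-\alpha$, the operator $T'-T$ and its transpose are $O(\Lambda\eps)$. By \eqref{ward} for the new pair, $T'\alpha'=O(\Lambda\eps^2)$.

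We next correct $\psi$. Let $h_1=T'^t\psi=T^t\psi+(T'-T)^t\psi=O(\Lambda\eps)$. The obstruction to solvability is of second order:
$$\bar h_1:=\int\alpha h_1=\int\psi\,T'\alpha'+\int(\alpha-\alpha')h_1=O(\Lambda\eps^2).$$
Solve $(T^\sharp)^t\vartheta_1=\bar h_1-\alpha h_1$, and set $\psi'=\psi(1+\vartheta_1)$. Then $\vartheta_1=O(\Lambda\eps)$. Since $\tilde T^t\vartheta_1=\alpha T^t(\psi\vartheta_1)$, we get
$$\alpha\,T'^t\psi'=\bar h_1+(\tilde T-T^\sharp)^t\vartheta_1+\alpha(T'-T)^t(\psi\vartheta_1)=O(\Lambda\eps^2).$$
This bounds the new defect. The bound on $b'-b$ follows from \eqref{b} and the $C^3$ estimates of Lemma \ref{strip}; the weight $(1+|j|)^{2\tau}$ costs $C\delta^{-2\tau}$. All new objects are real.

\medskip{\bf Step 3}: We pass to the limit.

Start from $(\phi_*,c_*,1)$ at width $2\rho_0$, with $\eps^{(0)}=\me^{-\sigma_0/L}$. At the $l$-th step take $\delta=2^{-l-1}\rho_0$. The constant of Step 2 can then be written as $\Lambda_l=C2^{Cl}\gamma^{-C}$, and we set $\eps^{(l+1)}=\Lambda_l(\eps^{(l)})^2$. The numbers $x_l=2^C\Lambda_l\eps^{(l)}$ satisfy $x_{l+1}=x_l^2$. Choose $\sigma<\sigma_0/(C+3)$. For small $L$ we have $x_0\le\gamma^3/2$, and so $\sum_l\Lambda_l\eps^{(l)}\le\gamma^3$. By induction, all the triples are good and the construction continues indefinitely. The pairs converge in $\cX_{\rho_0}$ to $(\phi,c)$, with
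$$\phi=Q_c\phi,\qquad\|\phi-\phi_0\|_{\rho_0}+\|\partial_\xi(\phi-\phi_0)\|_{\rho_0}+|c-c_0|\le CL.$$
Schauder estimates for the slices of $\phi$ and of its $\xi$-derivatives show that $\phi\in C^2(\Omega)$. So $\phi$ is a classical solution of \eqref{profile}, and it satisfies \eqref{limits}.

The function $\varphi=-\partial_\xi\phi$ satisfies $\varphi=G_c((\beta+q)\varphi)$. It is positive where $\delta_0/2\le\phi_0\le1-\delta_0/2$, and $q\le-\gamma_0$ elsewhere. Its negative part therefore satisfies $\sup\varphi^-\le(1-\gamma_0/\beta)\sup\varphi^-$, so $\varphi\ge0$. The positivity of $K_L$ gives $\varphi>0$, and hence $0<\phi<1$.

Thus $(\phi,c)$ is an ordered pulsating wave satisfying \eqref{rate}, and $c=c_{L,e}$ by uniqueness of the speed. For $v=\phi-p$, estimate \eqref{energy} gives $\|\tilde\nabla v\|_{L^2}\le CL$, and we now know that $\|\partial_\xi v\|_{L^2}\le CL$. The $H^1$ bound follows, and Theorem \ref{th2} is proved. \qed

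\section{Pinning: Proofs of Corollary \ref{cor} and Theorem \ref{th3}}

In this section $L>0$ is arbitrary.

\begin{lemma}\label{nopin}
Suppose that $\cF_0(\phi)=0$ has a continuous distributional solution $\phi:\Omega\to[0,1]$ satisfying \eqref{limits}. Let $\tilde f$ be as in Corollary {\rm\ref{cor}(ii)}. Then the equation with reaction $\tilde f$ has no standing wave in the direction $e$.
\end{lemma}

\begin{proof}
By symmetry, assume $\tilde f>f$ on $\T^N\times(0,1)$. We may suppose that \eqref{stable} holds for both reactions. Almost every slice $\phi^s$ is a stationary solution of \eqref{eq}, and by continuity all of them are.

For small $\delta>0$ there is $\eps>0$ such that $\tilde f(y,\phi-\delta)\ge f(y,\phi)+\eps$ on $\Omega$. This follows from \eqref{stable} where $\phi\notin[\delta_0/2,1-\delta_0/2]$, and from $\tilde f>f$ elsewhere. Let $\tilde QU=(\beta-\cA_L)^{-1}(\beta U+\tilde f(x/L,U))$, with $\beta$ so large that $\tilde Q$ preserves order. Then $\tilde Q(\phi^s-\delta)\ge\phi^s-\delta+\eps/\beta$.

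Suppose that $U=\tilde QU$ is a standing wave. The function $\Delta(s)=\sup_{\R^N}(\phi^s-\delta-U)$ is continuous, because $\phi$ is uniformly continuous. It is nonpositive for large $s$ and positive for very negative $s$. But $\Delta(s)\le0$ implies $\Delta(s)\le-\eps/\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
Let $\gamma=\me^{-\sigma/L}$. For $k\ne0$, the directions with $\operatorname{dist}(k,\R e)<\gamma|k|^{-\tau}$ have measure at most $C(\gamma|k|^{-\tau-1})^{N-1}$. These bounds are summable in $k$, since $(\tau+1)(N-1)>N$. Statement (i) follows from Theorem \ref{th2} and \cite[Theorem 1.2]{dx}. Statement (ii) follows from Theorem \ref{th2} and Lemma \ref{nopin}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th3}}]
{\bf Step 1}: We prove (i).

For $\lambda=0$, the homogenized wave is $\phi_0(x)=(1+\me^{x/\sqrt2})^{-1}$, with $c_0=0$. Given $b\in C_b(\R)$, consider the equation
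\begin{equation}\label{LS}
U''+(1+b(x))f_0(U)+\lambda U(1-U)=\ell\,\varphi_0\quad\hbox{in }\R,
\end{equation}
for the unknowns $\ell\in\R$ and $U\in\phi_0+H^2(\R)$, subject to $\int\varphi_0(U-\phi_0)=0$. The equation is polynomial in all variables. Its linearization in $(U,\ell)$ at $(\phi_0,0)$, for $b=0$ and $\lambda=0$, is invertible. So the implicit function theorem gives a locally unique solution, analytic in $(b,\lambda)$ for $\|b\|_\infty+|\lambda|<2a_0$, where $a_0$ does not involve $L$.

Take $b(x)=a\cos(2\pi(x+s)/L)$, and write $\ell=\ell(a,s,\lambda)$. If $\ell=0$, then $U(x_1-s)$ is a stationary solution of \eqref{eq} with limits $1$ and $0$. It takes values in $(0,1)$ by the maximum principle, so it is a standing wave.

Differentiate \eqref{LS} in $a$ and test with $\varphi_0$. Since $f_0(\phi_0)=\varphi_0'$, we obtain
$$\partial_a\ell(0,s,0)\int\varphi_0^2=\int\cos\frac{2\pi(x+s)}L\,\varphi_0\varphi_0'\,dx=\frac\pi L\sin\frac{2\pi s}L\int\cos\frac{2\pi x}L\,\varphi_0^2\,dx.$$
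The last integral is positive. Indeed, $\varphi_0^2=\frac1{32}\operatorname{sech}^4(x/\sqrt8)$, and the Fourier transform of $\operatorname{sech}$ is positive. Hence the analytic function $a\mapsto\ell(a,L/4,0)$ has finitely many zeros in $[-a_0,a_0]$. Let $a$ be different from them.

The symmetry $U(x)\mapsto1-U(-x)$ gives $\ell(a,-s,0)=-\ell(a,s,0)$. So $\ell(a,L/4,\lambda)$ and $\ell(a,-L/4,\lambda)$ have opposite signs for all small $|\lambda|$. Therefore $\ell(a,s,\lambda)=0$ for some $s$, which proves (i).

{\bf Step 2}: We prove (ii).

By (i) and Lemma \ref{nopin}, there is no continuous solution. Suppose that $\phi-\phi_0\in H^1(\Omega)$. Almost every slice $\phi^s$ is a bounded stationary solution, so these slices are uniformly Lipschitz. Since $\partial_\xi\phi\in L^2(\Omega)$, the map $s\mapsto\phi^s$ has a representative that is continuous in $L^2_{\rm loc}(\R^N)$, and hence locally uniformly. Thus $\phi$ has a continuous representative, which has just been excluded.
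\end{proof}

\end{document}
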